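\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[The operator formula by telescoping]{A telescoping proof of the operator formula for monotone triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of Fischer's operator formula for the number of monotone triangles with
prescribed bottom row. The operator expression is written as a telescoping sum of its own differences,
one variable at a time. The resulting summands correspond one-to-one to the possible rows above the
bottom row.
\end{abstract}

\maketitle

\section{Introduction}

A square matrix with entries in $\{0,1,-1\}$ is an {\it alternating sign matrix} if, along every row and
every column, the non-zero entries read $1,-1,1,\ldots,-1,1$. Mills, Robbins and Rumsey \cite{mrr}
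conjectured that there are $\prod_{j=0}^{n-1} (3j+1)!/(n+j)!$ such matrices of size $n$. Zeilberger
\cite{zeilberger} gave the first proof and Kuperberg \cite{kuperberg} the second; the history is told in
\cite{bressoud}.

Add up the first $i$ rows of an alternating sign matrix and list the positions of the $1$s in the sum.
Doing so for each $i$ produces a triangular array, as in the following example.
$$
\left(
\begin{array}{rrrr}
0 & 1 & 0 & 0 \\
1 & -1 & 1 & 0 \\
0 & 1 & -1 & 1 \\
0 & 0 & 1 & 0
\end{array}
\right)
\qquad \longleftrightarrow \qquad
\begin{array}{ccccccc}
 & & & 2 & & & \\
 & & 1 & & 3 & & \\
 & 1 & & 2 & & 4 & \\
1 & & 2 & & 3 & & 4
\end{array}
$$
An integer array $(a_{i,j})_{1 \le j \le i \le n}$ is called a {\it monotone triangle} if
$a_{i,j} < a_{i,j+1}$ and $a_{i,j} \le a_{i-1,j} \le a_{i,j+1}$ whenever $1 \le j < i \le n$. The
construction above identifies alternating sign matrices of size $n$ with the monotone triangles whose
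bottom row is $(1,2,\ldots,n)$. Fischer \cite[Theorem~1]{fi06} found a formula for an arbitrary bottom
row, and later based a new proof of the refined alternating sign matrix theorem on it \cite{fi07}.
To state it, let $E_i$ be the operator that replaces the variable $k_i$ by $k_i+1$, and let
$\Delta_i = E_i - \id$.

\begin{theo}[Fischer]
\label{main}
For $n \ge 1$, define the polynomial
$$
F_n(k_1,\ldots,k_n) = \left( \prod_{1 \le p < q \le n} (\id + E_p \Delta_q) \right)
\prod_{1 \le i < j \le n} \frac{k_j-k_i}{j-i}.
$$
Its value at any integers $k_1 < k_2 < \ldots < k_n$ is the number of monotone triangles with bottom row
$(k_1,\ldots,k_n)$.
\end{theo}

All the operators commute, and they act on the polynomial before integers are substituted. For
example, $F_1=1$ and $F_2(k_1,k_2)=k_2-k_1+1$.

\medskip

Several proofs are known. The original one \cite{fi06} extends the counting function to a polynomial,
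bounds its degree, and determines it from an antisymmetry property and a leading coefficient. Fischer gave
a much shorter proof in \cite[Section~5]{fi10}; see also \cite[Theorem~2.1]{fi16}. There are bijective
proofs using signed sets \cite{fk,inoue}, and generalizations to multivariate weights \cite{fsa} and to
trapezoids \cite{fh}. The multivariate version is also related to the Bethe ansatz formula for spin
Hall--Littlewood functions, see \cite{fg}.

The simplest earlier argument we know, and the closest to ours, is that of \cite{fi10}. With its extra
parameters removed, it has three steps. First, an auxiliary polynomial $B$ with
$\Delta_1 \cdots \Delta_{n-1} B = F_{n-1}$ is introduced. Second, the sum of $F_{n-1}$ over all rows that
can stand above $(k_1,\ldots,k_n)$ is written by inclusion--exclusion, and a separate induction shows that
it cancels down to
$$
\sum_{r=1}^{n} (-1)^{r-1} B(k_1,\ldots,k_{r-1},k_{r+1}+1,\ldots,k_n+1).
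$$
Third, the missing operator factors are restored in each of the $n$ terms, and the terms are reassembled
into $F_n$.

Our method goes in the opposite direction: we take differences of $F_n$ instead of summing $F_{n-1}$.
This removes the auxiliary polynomial, the inclusion--exclusion and the alternating sum. In their place
there is a single telescoping sum in one variable (Lemma~\ref{tele}), whose last term accounts for the
strict increase along rows. Applying it $n-1$ times produces each admissible row exactly once. The only
outside fact we use is the Vandermonde determinant.

Several ingredients are due to Fischer. The relation in Lemma~\ref{two}(a) is central to
\cite{fi06}, and the manipulations that prove Lemma~\ref{two} are of the kind applied to $B$ in
\cite[Lemma~2]{fi10}. She also showed, starting from the recursion for the counting function, that the
operators $-\Delta_i$ cut entries off the diagonals of monotone triangles; see \cite{fi11} and
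\cite[Section~2.3]{fi18}. Characterizing a function by a difference equation together with conditions on
the hyperplanes $k_i=k_{i+1}$ is a familiar idea from the coordinate Bethe ansatz, see for instance
\cite{corwin}. Our contribution is the observation that the two identities of Lemma~\ref{two} give back
the recursion directly, by telescoping.

\section{The recursion}

For integers $k_1<\ldots<k_n$, write $\alpha(n;k_1,\ldots,k_n)$ for the number to be determined. Thus
$\alpha(1;k_1)=1$. For $n \ge 2$, choose the row $(l_1,\ldots,l_{n-1})$ above the bottom row from left to
right. The conditions are $k_i \le l_i \le k_{i+1}$ and, for $i>1$, also $l_i > l_{i-1}$. So $l_i$
ranges from $m_i$ to $k_{i+1}$, where
$$
m_1 = k_1, \qquad m_{i+1} = \max(k_{i+1},\, l_i+1) \quad (1 \le i < n).
$$
Note that $m_i \le k_i+1 \le k_{i+1}$ for $i<n$. We obtain
\begin{equation}
\label{rec}
\alpha(n;k_1,\ldots,k_n) = \sum_{l_1=m_1}^{k_2} \, \sum_{l_2=m_2}^{k_3} \cdots
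\sum_{l_{n-1}=m_{n-1}}^{k_n} \alpha(n-1;l_1,\ldots,l_{n-1}).
\end{equation}

\section{Two properties of the operator expression}

Let $V_n = \prod_{i<j} (k_j-k_i)/(j-i)$. The polynomial $\binom{x}{j-1}$ has degree $j-1$ and leading
coefficient $1/(j-1)!$, so Vandermonde's formula gives
$$
V_n = \det_{1 \le i,j \le n} \binom{k_i}{j-1}.
$$

\begin{lem}
\label{two}
Let $n \ge 2$.
\begin{enumerate}
\item[(a)] For $1 \le i < n$, the polynomial $(\id + E_{i+1} \Delta_i) F_n$ vanishes when $k_i=k_{i+1}$.
\item[(b)] We have $(-\Delta_1) \cdots (-\Delta_{n-1}) F_n = F_{n-1}(k_1,\ldots,k_{n-1})$.
\end{enumerate}
\end{lem}

{\it Proof.} (a) This polynomial arises from $V_n$ by applying $\id+E_p\Delta_q$ for all pairs $(p,q)$
with $p<q$ and for the additional pair $(i+1,i)$. This set of pairs is invariant under exchanging $i$ and
$i+1$. Hence the result is antisymmetric in $k_i$ and $k_{i+1}$, as $V_n$ is.

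(b) For $i<n$, the operator $\Delta_i$ turns row $i$ of the determinant into
$\bigl(0,\binom{k_i}{0},\ldots,\binom{k_i}{n-2}\bigr)$. Once all of these have been applied, the only
non-zero entry of the first column is the $1$ in row $n$. Therefore
$(-\Delta_1) \cdots (-\Delta_{n-1}) V_n = V_{n-1}$. Now apply $\prod_{p<q \le n} (\id+E_p\Delta_q)$ to
both sides. On the right, the factors with $q=n$ act as the identity, because $\Delta_n V_{n-1}=0$. \qed

\section{Proof of the theorem}

\begin{lem}
\label{tele}
Let $f$ be a polynomial in two variables such that $(\id+E_2\Delta_1) f$ vanishes when the variables
are equal, and let $g=-\Delta_1 f$. Then, for all integers $a \le b$,
$$
f(a,b) = \sum_{l=a}^{b} g\bigl(l,\max(b,l+1)\bigr).
$$
\end{lem}

{\it Proof.} The terms with $l<b$ are $f(l,b)-f(l+1,b)$, and they add up to $f(a,b)-f(b,b)$. The last
term is $g(b,b+1)$, which equals $f(b,b)$ by the hypothesis. \qed

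\medskip

{\it Proof of Theorem~\ref{main}.} Let $n \ge 2$, and put
$f_i = (-\Delta_1) \cdots (-\Delta_{i-1}) F_n$ for $1 \le i \le n$. Then $f_1=F_n$ and
$f_{i+1}=-\Delta_i f_i$. Since $\Delta_1,\ldots,\Delta_{i-1}$ do not involve the variables $k_i$ and
$k_{i+1}$, Lemma~\ref{two}(a) shows that $(\id+E_{i+1}\Delta_i) f_i$ vanishes when $k_i=k_{i+1}$.
So Lemma~\ref{tele} applies to $f_i$ in these two variables.

Now fix integers $k_1<\ldots<k_n$. Taking $a=m_i$ and $b=k_{i+1}$ gives
$$
f_i(l_1,\ldots,l_{i-1},m_i,k_{i+1},\ldots,k_n)
= \sum_{l_i=m_i}^{k_{i+1}} f_{i+1}(l_1,\ldots,l_i,m_{i+1},k_{i+2},\ldots,k_n).
$$
Use this for $i=1,2,\ldots,n-1$ in turn. By Lemma~\ref{two}(b), the final summand
$f_n(l_1,\ldots,l_{n-1},m_n)$ is $F_{n-1}(l_1,\ldots,l_{n-1})$, and so
$$
F_n(k_1,\ldots,k_n) = \sum_{l_1=m_1}^{k_2} \, \sum_{l_2=m_2}^{k_3} \cdots
\sum_{l_{n-1}=m_{n-1}}^{k_n} F_{n-1}(l_1,\ldots,l_{n-1}).
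$$
This is the recursion \eqref{rec}. As $F_1=1$, the theorem follows by induction on $n$. \qed

\section{Some further remarks}

\begin{enumerate}

\item For the bottom row $(1,2,3)$, the two rounds of telescoping read
\begin{align*}
F_3(1,2,3) &= f_2(1,2,3) + f_2(2,3,3) \\
&= \bigl(F_2(1,2)+F_2(1,3)\bigr) + F_2(2,3) = 2+3+2 = 7.
\end{align*}
The middle argument of $f_2(2,3,3)$ has been raised from $2$ to $3$. This is what excludes the row
$(2,2)$.

\item We never had to define $\alpha(n;k_1,\ldots,k_n)$ for arguments that are not strictly increasing.
A polynomial is determined by its values at strictly increasing integer points, so $F_n$ also agrees on
all of $\mathbb{Z}^n$ with the polynomial extension of $\alpha$ constructed in \cite{fi06}.

\item The proof uses nothing about the polynomials $F_n$ except $F_1=1$ and Lemma~\ref{two}. It therefore
also yields the second form of the formula \cite[Theorem~2]{fi06}, in which $F_n$ is replaced by
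$$
G_n = \left( \prod_{1 \le p < q \le n} (\id+E_q\Delta_p)^{-1} \right) V_n.
$$
Here $(\id+E_q\Delta_p)^{-1} = \sum_{j \ge 0} (-E_q\Delta_p)^j$, a finite sum on each polynomial.
Property (a) holds for $G_n$ because $\id+E_{i+1}\Delta_i$ cancels the factor with $(p,q)=(i,i+1)$, and
the remaining set of pairs is invariant under exchanging $i$ and $i+1$. For (b), note that
$\id+E_n\Delta_p$ acts as $E_p$ on polynomials that do not involve $k_n$. Hence
$$
(-\Delta_1) \cdots (-\Delta_{n-1}) G_n = (E_1 \cdots E_{n-1})^{-1} G_{n-1} = G_{n-1},
$$
where the last step holds because $E_1 \cdots E_{n-1}$ fixes $V_{n-1}$.

\end{enumerate}

\begin{thebibliography}{99}

\bibitem{bressoud} D.~M. Bressoud, {\it Proofs and Confirmations: The Story of the Alternating Sign Matrix
Conjecture}, Cambridge University Press, Cambridge, 1999.

\bibitem{corwin} I. Corwin, The $(q,\mu,\nu)$-Boson process and $(q,\mu,\nu)$-TASEP, arXiv:1401.3321.

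\bibitem{fi06} I. Fischer, The number of monotone triangles with prescribed bottom row,
{\it Adv. in Appl. Math.} {\bf 37} (2006), 249--267; arXiv:math/0501102.

\bibitem{fi07} I. Fischer, A new proof of the refined alternating sign matrix theorem,
{\it J. Combin. Theory Ser. A} {\bf 114} (2007), 253--264.

\bibitem{fi10} I. Fischer, The operator formula for monotone triangles -- simplified proof and three
generalizations, {\it J. Combin. Theory Ser. A} {\bf 117} (2010), 1143--1157; arXiv:0903.4628.

\bibitem{fi11} I. Fischer, Refined enumerations of alternating sign matrices: monotone $(d,m)$-trapezoids
with prescribed top and bottom row, {\it J. Algebraic Combin.} {\bf 33} (2011), 239--257.

\bibitem{fi16} I. Fischer, Short proof of the ASM theorem avoiding the six-vertex model,
{\it J. Combin. Theory Ser. A} {\bf 144} (2016), 139--156.

\bibitem{fi18} I. Fischer, Constant term formulas for refined enumerations of Gog and Magog trapezoids,
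arXiv:1804.07054.

\bibitem{fg} I. Fischer and M. Gangl, Two Littlewood identities for fully inhomogeneous spin
Hall--Littlewood symmetric rational functions, arXiv:2603.29836.

\bibitem{fh} I. Fischer and H. H\"ongesberg, The number of monotone trapezoids with prescribed bottom row,
arXiv:2502.09343.

\bibitem{fk} I. Fischer and M. Konvalinka, A bijective proof of the ASM theorem, Part I: the operator
formula, {\it Electron. J. Combin.} {\bf 27} (2020), Paper P3.35.

\bibitem{fsa} I. Fischer and F. Schreier-Aigner, The relation between alternating sign matrices and
descending plane partitions: $n+3$ pairs of equivalent statistics, arXiv:2106.11568.

\bibitem{inoue} T. Inoue, New bijective proofs pertaining to alternating sign matrices, arXiv:2306.00413.

\bibitem{kuperberg} G. Kuperberg, Another proof of the alternating-sign matrix conjecture,
{\it Internat. Math. Res. Notices} (1996), no.~3, 139--150.

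\bibitem{mrr} W.~H. Mills, D.~P. Robbins and H. Rumsey, Jr., Alternating sign matrices and descending plane
partitions, {\it J. Combin. Theory Ser. A} {\bf 34} (1983), 340--359.

\bibitem{zeilberger} D. Zeilberger, Proof of the alternating sign matrix conjecture,
{\it Electron. J. Combin.} {\bf 3} (1996), no.~2, Paper R13.

\end{thebibliography}

\end{document}
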